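# Birational triviality of Gromov–Witten fibrations of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/P\to G/Q$ be a projection of flag varieties of any Lie type. We give an explicit degree bound, linear in the number of marked points, above which each general Gromov–Witten variety of $G/P$ is birational to the product of a projective space and the corresponding Gromov–Witten variety of $G/Q$. The bound is exact for cominuscule fibres. It is also sharp along a line of degrees for complete flag varieties of simply laced type. As an application, the big quantum $K$-product of any $G/P$ is polynomial in the Novikov variables at each order.

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a simply connected semisimple group, with maximal torus $T$, Borel subgroup $B\supset T$ and parabolic subgroups $B\subset P\subset Q$. Put $X=G/P$ and $Y=G/Q$. Let $d\in H_2(X)$ be effective, with image $e\in H_2(Y)$. Let $r\ge1$, and assume $r\ge 3$ or $e\neq0$.

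Choose parabolic subgroups $P\subset P_j\subset Q$ for $1\le j\le r$, and put $X_j=G/P_j$. We study the morphism
$$\Phi:\overline M_{0,r}(X,d)\longrightarrow Z:=\overline M_{0,r}(Y,e)\times_{Y^r}(X_1\times\dots\times X_r).$$
The *basic case* is $P_1=\dots=P_r=P$.

### Previous results

Rosset [Ro] treats the basic case in type A, for degrees she calls stabilized. This means that $X\to Y$ is factored, in a prescribed order, into maps forgetting one subspace, that $\Phi$ is surjective at each step, and that further inequalities hold. She proves that general Gromov–Witten varieties of $X$ are then rationally connected fibrations over those of $Y$, and towers of unirational fibrations for point conditions. She deduces equalities of $K$-theoretic correlators and gives sufficient numerical conditions for surjectivity.

The other relevant results known to me are the following.

* The variety of curves of large degree through three general points is rational for Grassmannians [BM]. The same holds for cominuscule varieties, most orthogonal Grassmannians and most adjoint varieties [CP]. For any $G/P$ of Picard rank one, [BCMP2] reports an outline by Starr of rational connectedness in large degree.
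* De Jong–He–Starr [dJHS] and Zhu [Zh] prove rational connectedness results for spaces of sections of homogeneous fibrations in sufficiently large degree.
* The Peterson–Woodward formula [Wo] compares $G/P$ with $G/B$ at one distinguished lift of the degree. Buch–Chen–Xu [BCX] prove an $r$-pointed $K$-theoretic version for line degrees.
* The small quantum $K$-product is polynomial in the Novikov variables [Ka1, Ka2, ACT]. Pushforward from $G/B$ to $G/P$ induces a homomorphism of small quantum $K$-rings [Ka2].

### New results

Let $\alpha_i$ ($i\in I$) be the simple roots. For a parabolic subgroup $P\supset B$, write $I_P$, $R_P$, $R_P^+$ and $w_P$ for the simple roots, roots, positive roots and longest Weyl group element of its Levi subgroup. Write $d=\sum_{i\notin I_P}d_i\alpha_i^\vee$ and $J=I_Q\setminus I_P$.

Let $\varpi_i\in\mathbb QR_Q$ and $\varpi_i^\vee\in\mathbb QR_Q^\vee$ ($i\in I_Q$) be the fundamental weights and coweights **of the root system $R_Q$**. Call a coweight $\nu$ *minuscule* if $\langle\alpha,\nu\rangle\in\{0,1\}$ for all $\alpha\in R_Q^+$; we allow $\nu=0$. Each class of coweights modulo $\mathbb ZR_Q^\vee$ contains exactly one minuscule coweight. Put
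$$\lambda_j=\sum_{i\in I_Q\setminus I_{P_j}}\varpi_i^\vee,\qquad \bar d=\sum_{i\in I_Q}\langle\alpha_i,d\rangle\,\varpi_i^\vee .$$
Let $\mu^+$ be the minuscule coweight in the class of $\bar d-\lambda_2-\dots-\lambda_r$, and put $\mu=w_{P_1}\mu^+$. Our hypothesis is
$$\langle\varpi_i,d\rangle\ \ge\ \langle\varpi_i,\ \lambda_2+\dots+\lambda_r+\mu\rangle\qquad\text{for all } i\in J. \tag{$*$}$$
Both $\mu$ and $\langle\varpi_i,d\rangle-d_i$ depend on $d$ only through $e$. So for fixed $e$, condition $(*)$ is an explicit lower bound on each forgotten degree $d_i$.

Call a morphism $V\to V'$ of irreducible varieties *birationally trivial* if $V$ is birational over $V'$ to $V'\times\mathbb P^N$ for some $N\ge 0$.

**Theorem A.** *If $(*)$ holds, then $\Phi$ is surjective and birationally trivial. If $\lambda_2,\dots,\lambda_r$ are minuscule, then conversely surjectivity of $\Phi$ implies $(*)$.*

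In the basic case all $\lambda_j$ equal one coweight $\lambda$, and $(*)$ follows from the simpler condition
$$\langle\varpi_i,d-r\lambda\rangle\ge0\quad\text{for all } i\in J.$$
Indeed, $\varpi_i$ is fixed by $w_P$ and is a positive multiple of the sum of the roots $\alpha\in R_Q^+$ involving $\alpha_i$. These roots satisfy $\langle\alpha,\mu^+\rangle\le1\le\langle\alpha,\lambda\rangle$.

Write $\pi_j:X_j\to Y$ for the projections, and $\langle a_1,\dots,a_r\rangle_d=\chi(\prod_j \mathrm{ev}_j^*a_j)$ for the $K$-theoretic correlators.

**Corollary B.** *Suppose $\Phi$ is birationally trivial, for instance that $(*)$ holds.*

1. *Let $\Omega_j\subset X_j$ be general translates of Schubert varieties. Let $W_X\subset\overline M_{0,r}(X,d)$ and $W_Y\subset\overline M_{0,r}(Y,e)$ be the preimages of $\prod\Omega_j$ and $\prod\pi_j(\Omega_j)$. Then $W_X\to W_Y$ induces a bijection on irreducible components and is birationally trivial on each.*
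2. *We have $R\Phi_*\mathcal O=\mathcal O_Z$. For $K$-classes $a_j$ on $X_j$, equivariant for any linear algebraic group acting through the adjoint group of $G$,*
$$\langle a_1,\dots,a_r\rangle^X_d=\langle\pi_{1*}a_1,\dots,\pi_{r*}a_r\rangle^Y_e .$$

Taking $Q=G$, the variety of degree $d$ curves through $r\ge3$ general points of **any** $G/P$ is rational once $(*)$ holds. For the adjoint variety of $E_8$, the bound is $d\ge 2r-2$.

For Rosset's one-step maps we get a complete answer.

**Theorem C.** *Let $X=Fl(n_1,\dots,n_m;n)$, let $d=(d_1,\dots,d_m)$, and let $Y$ be obtained by forgetting the $k$-th subspace. Put $n_0=d_0=d_{m+1}=0$ and $n_{m+1}=n$. In the basic case, the following are equivalent:*

1. *$\Phi$ is surjective;*
2. *$\Phi$ is birationally trivial;*
3. $\displaystyle\left\lfloor\frac{d_k-d_{k-1}}{n_k-n_{k-1}}\right\rfloor-\left\lceil\frac{d_{k+1}-d_k}{n_{k+1}-n_k}\right\rceil\ge r-1.$

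*If several subspaces are forgotten, in any order, and (3) holds at each step, then the resulting map $\Phi$ is birationally trivial.*

This covers all stabilized degrees of [Ro], drops the additional inequalities, and replaces "rationally connected fibration" by "birationally a product". For $Gr(k,2k)\to\mathrm{pt}$, the bound $d\ge rk$ of [Ro] becomes the exact bound $d\ge k\lfloor r/2\rfloor$.

The next result shows that $(*)$ can be sharp even when the fibre is not cominuscule.

**Theorem D.** *Let $G$ be simply laced, $P=P_1=\dots=P_r=B$ and $r\ge3$.*

1. *If $\langle\alpha_i,d\rangle\ge r-1$ for all $i\in I_Q$, then $(*)$ holds.*
2. *If $\langle\alpha_i,d\rangle\le r-2$ for all $i\in I_Q$, then $\overline M_{0,r}(X,d)$ is not covered by rational curves lying in fibres of $\Phi$.*

In particular, suppose all $\langle\alpha_i,d\rangle$ with $i\in I_Q$ are equal and $\dim\overline M_{0,r}(X,d)\ne\dim Z$. Then $(*)$ is necessary and sufficient for $\Phi$ to be surjective with rationally connected general fibre. I do not claim that $(*)$ is necessary for arbitrary fibres and degrees.

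Finally, let $\star_\tau$ be Givental's big $T$-equivariant quantum $K$-product [Gi], recalled in Section 7. The case $\tau=0$ of the next theorem is the result of [Ka1, Ka2, ACT].

**Theorem E.** *For every $G/P$ and all $a,b\in K_T(G/P)$, each Taylor coefficient in $\tau$ of $a\star_\tau b$ is a polynomial in the Novikov variables $q_i$. For $\pi:G/B\to G/P$, extend $\pi_*$ by $q_i\mapsto1$ for $i\in I_P$ and $q_i\mapsto q_i$ otherwise. Then for $a,b\in K_T(G/B)$,*
$$\pi_*(a\star_\tau b)=\pi_*a\star_{\pi_*\tau}\pi_*b .$$

**Method.** A lift of a curve in $Y$ is a section of a flag bundle on $\mathbb P^1$. At each of $r-1$ marked points we record a weighted jet of the section, and then remove this condition by a Hecke modification. What remains is a space of sections of a rigid bundle, which is rational by a torus action.

The compatibility of Hecke modifications with parabolic reductions is familiar from [BG] and, for minuscule coweights, from [Be]. The torus argument adapts [KP]. The use of normal sheaves of surfaces in Section 6 is inspired by [BS].

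## 2. Bundles on the projective line

The spaces $\overline M_{0,r}(X,d)$ are irreducible projective varieties with quotient singularities. Maps with smooth domain are dense, and the automorphism-free locus is a fine moduli space [FP, KP].

Let $H$ be the adjoint semisimple quotient of $Q$. Its root system is $R_Q$, and its cocharacters are the coweights of $R_Q$. In Sections 2–4 we also write $T,B,P,P_j$ for the images of these groups in $H$. Let $P_j^-$ be the parabolic subgroup opposite to $P_j$, with unipotent radical $U_j^-$ and Levi subgroup $L_j$. Put $F=H/P$ and $F_j=H/P_j$, and write $o$ for their base points.

Let $E$ be an $H$-bundle on $\mathbb P^1$. For a character $\chi$ of $P$, let $\mathcal L_\chi$ be the line bundle on $E/P$ associated with $-\chi$. The $\varpi_i$ with $i\in J$ form a basis of the rational characters of $P$. For a section $\sigma$ of $E/P$, put
$$\deg_i\sigma=\deg\sigma^*\mathcal L_{\varpi_i}\in\mathbb Q\qquad(i\in J).$$

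For a coweight $\nu$, let $E_\nu$ be glued from two trivial bundles by $(t,h)\mapsto(t^{-1},t^\nu h)$. We use the $t$-chart to identify its fibres over $\mathbb A^1$ with $H$. The constant section $\sigma_0=o$ of $E_\nu/P$ satisfies
$$\deg_i\sigma_0=\langle\varpi_i,\nu\rangle,\qquad N_{\sigma_0}=\bigoplus_{\alpha\in R_Q^+\setminus R_P^+}\mathcal O(\langle\alpha,\nu\rangle).\tag{1}$$
The torus $T$, and the root subgroups of all roots $\alpha$ with $\langle\alpha,\nu\rangle\le0$, act on $E_\nu$ by automorphisms that are constant in the $t$-chart.

We use two standard facts.

**(B1)** The stacks $\mathrm{Bun}_H$ and $\mathrm{Bun}_P$ of bundles on $\mathbb P^1$ are smooth. Their connected components are indexed by coweights modulo $\mathbb ZR_Q^\vee$ and modulo $\mathbb ZR_P^\vee$, respectively. See [Ho] for reductive groups; the statement for $P$ reduces to its Levi quotient. We call this index the *type*, normalized so that $E_\nu$ has type $\nu$.

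**(B2)** For any field $k\supset\mathbb C$, a generically trivial $H$-bundle on $\mathbb P^1_k$ is isomorphic over $k$ to some $E_\nu$, with $\nu$ unique up to the Weyl group. The group $\mathrm{Aut}(E_\nu)$ is connected [Ha, Ra].

Since $|\langle\alpha,\mu\rangle|\le1$ for all roots of $H$, we have $H^1(\mathrm{ad}\,E_\mu)=0$. Thus $E_\mu$ is an open dense point of its component of $\mathrm{Bun}_H$.

For $f:\mathbb P^1\to Y$ of degree $e$, let $E_f$ be the pullback of $G\times^QH\to Y$. The lifts of $f$ to $X$ of degree $d$ are the sections of $E_f/P$ with $\deg_i=\langle\varpi_i,d\rangle$.

The bundle $E_f$ is Zariski locally trivial, so $f$ lifts to $G/B$. The degree of such a lift is congruent to $d$ modulo $\mathbb ZR_Q^\vee$. Hence $E_f$ has type $\bar d$.

## 3. Sections of the rigid bundle

From $\mu=w_{P_1}\mu^+$ we get
$$\langle\alpha,\mu\rangle\in\{0,1\}\ \text{ for }\alpha\in R_Q^+\setminus R_{P_1}^+,\qquad\langle\alpha,\mu\rangle\in\{0,-1\}\ \text{ for }\alpha\in R_{P_1}^+.\tag{2}$$

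**Proposition 1.** *Let $k_i$ ($i\in J$) be integers. Let $S_0$ be the scheme of sections $\sigma$ of $\mathcal F=E_\mu/P$ such that*
$$\deg_i\sigma=\langle\varpi_i,\mu\rangle+k_i\quad(i\in J),\qquad\sigma(0)\in P_1/P.$$
*Then $S_0$ is nonempty if and only if all $k_i\ge0$. In that case it is an integral rational variety.*

*Proof.* **Step 1: $S_0$ is empty or integral.** Let $S$ be the scheme of all sections with these degrees. The type of the corresponding $P$-bundle is determined by the type of $E_\mu$ and the $\deg_i$. So $[S/\mathrm{Aut}(E_\mu)]$ is open in one component of $\mathrm{Bun}_P$. By (B1) and (B2), $S$ is empty, or smooth and irreducible.

By (2), $U_1^-$ acts on $E_\mu$. The open subset of $S$ where $\sigma(0)\in U_1^-P_1/P$ is therefore isomorphic to $U_1^-\times S_0$. The claim follows.

**Step 2: necessity.** The Schubert divisors $D_i=\overline{B^-s_io}\subset F$ ($i\in J$) are $T$-stable, so they define divisors $\mathcal D_i\subset\mathcal F$. These are disjoint from $\sigma_0$. The classes of $\mathcal D_i$ and $\mathcal L_{\varpi_i}$ agree on fibres. Hence for $\sigma\in S_0$,
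$$\sigma\cdot\mathcal D_i=\deg_i\sigma-\deg_i\sigma_0=k_i.$$

By (2), the root subgroups of $R_{P_1}^+$ act on $S_0$. The group they generate has the Schubert cells as its orbits in $P_1/P$. Each cell has $o$ in its closure, so it meets $F\setminus\bigcup D_i$. We may thus assume that $\sigma(0)$ lies in no $D_i$. Then $k_i\ge0$.

**Step 3: existence.** Assume all $k_i\ge0$. Let $\ell_i=\overline{Bs_io}\subset F$ be the Schubert lines. Form a nodal curve $C\subset\mathcal F$ by attaching to $\sigma_0$, for each $i$, $k_i$ teeth $\{z\}\times\ell_i$. Choose all the points $z\in\mathbb A^1\setminus\{0\}$ distinct.

Near $[C]$, the Hilbert scheme of $\mathcal F$ maps to $F_1$ by evaluation over $t=0$. Let $\mathcal H$ be the fibre over $o$. Let $N'\subset N_{C/\mathcal F}$ and $\Theta\subset T_{\mathcal F}|_C$ be the kernels of the surjections to $T_oF_1$ at the point $\sigma_0(0)$. There is an exact sequence
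$$\Theta\to N'\to T^1_C\to0,$$
where $T_C^1$ is the sheaf of first-order smoothings of the nodes.

The bundle $\Theta$ is globally generated on each tooth. By (1) and (2), its restriction to $\sigma_0$ is a sum of $\mathcal O(2)$ and copies of $\mathcal O$ and $\mathcal O(-1)$. Hence $H^1(\Theta)=0$. It follows that $H^1(N')=0$ and that $H^0(N')\to H^0(T^1_C)$ is onto.

So $\mathcal H$ is smooth at $[C]$, with tangent space $H^0(N')$, and a general nearby curve is smooth and connected. Such a curve has degree one over $\mathbb P^1$, so it is a section belonging to $S_0$.

**Step 4: rationality.** Let $\mathbb G_m$ act on $\mathcal F$ through a regular antidominant cocharacter of $T$, so that negative roots have positive weight. It fixes $[C]$. We compute the weights on $H^0(N')$.

At a node on a tooth $\ell_i$, the weight of $T^1_C$ is $-\alpha_i$, which is positive. The kernel of $H^0(N')\to H^0(T_C^1)$ embeds in
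$$H^0(N_{\sigma_0})\ \oplus\bigoplus_{\text{teeth}}H^0(\mathcal O_{\ell_i}\oplus N_{\ell_i/F}).$$
The weights of $H^0(N_{\sigma_0})$ are negative roots.

At the point $s_io$, the weights of $N_{\ell_i/F}$ are the $-s_i\alpha$ with $\alpha\in R_Q^+\setminus R_P^+$ and $\alpha\ne\alpha_i$. These are negative roots. The cotangent weight of $\ell_i$ at $s_io$ is $-\alpha_i$. Taking leading terms at $s_io$ shows that all weights of $H^0(N_{\ell_i/F})$ are positive.

Thus all weights on $H^0(N')$ are nonnegative, and the zero weight space has dimension at most $\sum k_i$. Moving the teeth gives an injective family of fixed points, parametrized by an open subset of $\prod_i\mathrm{Sym}^{k_i}\mathbb A^1$. So the fixed component through $[C]$ is birational to $\mathbb A^{\sum k_i}$.

Take an equivariant resolution of the closure of $S_0$ in the Hilbert scheme that is an isomorphism near $[C]$. By Białynicki-Birula's theorem [BB], the attracting set of our fixed component is a Zariski locally trivial affine space bundle over it. It is open because there are no negative weights. Hence $S_0$ is rational. ∎

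## 4. Proof of Theorem A

### Hecke modifications

Fix $j\ge2$ and write $\lambda=\lambda_j$. Let $k\supset\mathbb C$ be a field and $O=k[[t]]$. Let $\mathrm{Gr}_j$ be the $H(O)$-orbit of $t^{-\lambda}$ in the affine Grassmannian of $H$. Its stabilizer is
$$\mathrm{St}=H(O)\cap t^{-\lambda}H(O)t^\lambda=\big(t^{-\lambda}U_j^-(O)t^\lambda\big)\cdot P_j(O).$$
Reduction modulo $t$ makes $\mathrm{Gr}_j\to F_j$ a Zariski locally trivial bundle of affine spaces of dimension
$$\sum_{\alpha\in R_Q^+\setminus R_{P_j}^+}(\langle\alpha,\lambda\rangle-1).$$
In particular $\mathrm{Gr}_j=F_j$ if $\lambda$ is minuscule.

Since $P(O)\subset\mathrm{St}$, there is an equivariant map
$$\xi_j:F(O)=H(O)/P(O)\to\mathrm{Gr}_j(k),\qquad go\mapsto gt^{-\lambda}.$$
It depends only on a finite jet. On jets it is a morphism of homogeneous spaces, and it lifts evaluation at $t=0$ in $F_j$.

Now let $E$ be an $H$-bundle on $\mathbb P^1_k$, framed near a rational point $p$ with local parameter $t$. A point $\xi=gt^{-\lambda}\in\mathrm{Gr}_j(k)$ defines a modified bundle $E'$. It equals $E$ away from $p$, and has the frame $gt^{-\lambda}$ on the formal disc at $p$.

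The group $t^\lambda\,\mathrm{St}\,t^{-\lambda}$ reduces modulo $t$ to $P_j^-$. So the new frame determines a point $y\in(E'/P_j^-)_p$ independent of the choice of $g$. Let $F_y^\circ\subset(E'/P)_p$ be the open orbit of the stabilizer of $y$. In the new frame it is $P_j^-o$.

By properness, sections $\sigma$ of $E/P$ correspond bijectively to sections $\sigma'$ of $E'/P$.

**Lemma 2.** *We have $\xi_j(\sigma)=\xi$ if and only if $\sigma'(p)\in F^\circ_y$. In that case $\deg_i\sigma'=\deg_i\sigma-\langle\varpi_i,\lambda\rangle$.*

*Proof.* Change the frame of $E$ so that $g=1$. Then $\sigma'=t^\lambda\sigma$ in coordinates. The condition $\xi_j(\sigma)=\xi$ means $\sigma\in\mathrm{St}\cdot o$.

The unipotent radical of $P_j$ fixes $o$, and $t^\lambda$ is central in $L_j$ and fixes $o$. Hence
$$t^\lambda\,\mathrm{St}\cdot o=U_j^-(O)L_j(O)\,o=F_y^\circ(O).$$
This proves the first claim.

Write $\sigma'=ho$ with $h\in P_j^-(O)$. Then $\sigma=h_0o$ with $h_0=t^{-\lambda}ht^\lambda\in H(O)$. Let $v$ span the fibre of $\mathcal L_\chi$ at $o$. In the new frame, the local generator $h_0v$ of $\sigma^*\mathcal L_\chi$ reads
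$$t^\lambda h_0v=t^{-\langle\chi,\lambda\rangle}hv.$$
Since $hv$ generates $\sigma'^*\mathcal L_\chi$, we get $\sigma^*\mathcal L_\chi\cong\sigma'^*\mathcal L_\chi(\langle\chi,\lambda\rangle p)$. ∎

### Step 1: factoring $\Phi$

A general point of $\overline M_{0,r}(Y,e)$ has no automorphisms. This is clear for $r\ge3$. For $e\ne0$ it holds because a nonconstant map has finitely many automorphisms and $p_1$ is general.

So there is a dense open subset $M\subset\overline M_{0,r}(Y,e)$ with universal curve $\mathbb P^1\times M$ and $p_1=0$. After shrinking $M$, we may frame the universal bundle $E_f$ near each marked section. Then $Z|_M=M\times\prod_jF_j$. Put
$$\widetilde Z=M\times F_1\times\mathrm{Gr}_2\times\dots\times\mathrm{Gr}_r .$$
The map $\widetilde Z\to Z$ is birationally trivial. It is an open immersion if $\lambda_2,\dots,\lambda_r$ are minuscule.

Let $\mathcal S\subset\overline M_{0,r}(X,d)$ be the open set of maps with smooth domain lying over $M$. It is empty or integral, and it parametrizes sections $\sigma$ of $E_f/P$ with $\deg_i\sigma=\langle\varpi_i,d\rangle$. On $\mathcal S$, the map $\Phi$ factors through
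$$\widetilde\Phi:\mathcal S\to\widetilde Z,\qquad\sigma\mapsto\big(f,\ x_1,\ \xi_2(\sigma),\dots,\xi_r(\sigma)\big).$$
Here $x_1$ is the image of $\sigma(p_1)$ in $F_1$, and $\xi_j$ is computed at $p_j$.

It suffices to prove the following: *the generic fibre of $\widetilde\Phi$ is nonempty exactly when $(*)$ holds, and it is then rational over the field $\Bbbk=\mathbb C(\widetilde Z)$.*

### Step 2: the modified bundle is generic

A point of $\widetilde Z$ gives a bundle $E'$, obtained by modifying $E_f$ at $p_2,\dots,p_r$. It also gives points $x_1\in(E'/P_1)_{p_1}$ and $y_j\in(E'/P_j^-)_{p_j}$ for $j\ge2$. Let $\mathcal T$ be the stack of all tuples $(C,p_\bullet,E',x_1,y_\bullet)$ of this kind, with $C$ smooth of genus zero. We claim that $\widetilde Z\to\mathcal T$ is smooth.

First, $M$ is smooth over the stack $\mathcal B$ of triples $(C,p_\bullet,E)$. Indeed, both are smooth over the stack of pointed curves, so it suffices that $H^0(f^*T_Y)\to H^1(\mathrm{ad}\,E_f)$ be onto. Let $\mathfrak q_f$ be the adjoint bundle of the $Q$-bundle $f^*G$. The sequence
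$$0\to\mathfrak q_f\to\mathfrak g\otimes\mathcal O\to f^*T_Y\to0$$
shows that $H^0(f^*T_Y)$ surjects onto $H^1(\mathfrak q_f)$, which surjects onto $H^1(\mathrm{ad}\,E_f)$.

By base change, $\widetilde Z$ is smooth over the Hecke stack $\mathcal K$ of tuples $(C,p_\bullet,E,x_1,\xi_2,\dots,\xi_r)$.

Now read each modification backwards. Then $\mathcal K$ is the stack of tuples $(C,p_\bullet,E',x_1,\xi'_2,\dots,\xi'_r)$, with $\xi_j'$ in the orbit of $t^{\lambda_j}$. That orbit is an affine space bundle over $H/P_j^-$, via $\xi_j'\mapsto y_j$. So $\mathcal K\to\mathcal T$ is smooth, and the claim follows.

Consequently $\widetilde Z$ dominates a connected component of the smooth stack $\mathcal T$. Modifying $E_\nu$ by $t^{-\lambda}$ gives $E_{\nu-\lambda}$. So $E'$ has type $\bar d-\lambda_2-\dots-\lambda_r$, which is the type of $E_\mu$. At the generic point of $\widetilde Z$, the bundle $E'$ is therefore geometrically isomorphic to $E_\mu$. It is generically trivial, so (B2) gives $E'\cong E_\mu$ over $\Bbbk$.

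The $\mathrm{Aut}(E_\mu)$-orbit of $o\in F_1$ contains the open cell $U_1^-o$. By dominance, $x_1$ lies in this orbit. The orbit is covered by translates of the cell under complex automorphisms, and $U_1^-(\Bbbk)$ is transitive on the $\Bbbk$-points of the cell. We may therefore choose the isomorphism $E'\cong E_\mu$ over $\Bbbk$ so that $x_1=o$.

### Step 3: the generic fibre

Put
$$k_i=\langle\varpi_i,\ \bar d-\lambda_2-\dots-\lambda_r-\mu\rangle\in\mathbb Z .$$
Condition $(*)$ says that all $k_i\ge0$. Take $S_0$ as in Proposition 1, and consider the open subscheme
$$V=\{\sigma'\in S_0\otimes\Bbbk:\ \sigma'(p_j)\in F^\circ_{y_j}\text{ for }2\le j\le r\}.$$

If $S_0$ is nonempty, so is $V$. Indeed, for fixed $(C,p_\bullet,E',x_1)$ and $\sigma'$, the displayed conditions hold for general $y_2,\dots,y_r$. So the constructible locus in $\mathcal T$ where such a $\sigma'$ exists is dense in our component. It therefore contains the image of the generic point of $\widetilde Z$.

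Let $\mathcal S_\Bbbk$ be the generic fibre of $\widetilde\Phi$. Lemma 2 gives bijections $\mathcal S_\Bbbk(k)\cong V(k)$, natural in the field extension $k/\Bbbk$. By Proposition 1, $\mathcal S_\Bbbk$ is nonempty exactly when $(*)$ holds.

In that case both schemes are integral. A natural bijection on field-valued points matches scheme points and identifies their residue fields. It matches the generic points, since these have maximal transcendence degree. So $\mathcal S_\Bbbk$ is birational over $\Bbbk$ to $S_0\otimes\Bbbk$, which is rational. ∎

## 5. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* (1) Choose dense open subsets of $\overline M_{0,r}(X,d)$ and of $Z\times\mathbb A^N$ that are isomorphic over $Z$. Let $W_Z\subset Z$ be the preimage of $\prod\Omega_j$.

Apply Kleiman's transversality theorem [Kl] to the $G^r$-homogeneous space $\prod X_j$. The preimages of a general translate are reduced and of pure expected dimension, or empty. They meet the complements of our open subsets in smaller dimension. So $W_X$ and $W_Z\times\mathbb A^N$ have isomorphic dense open subsets.

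For the same reason, replacing $\Omega_j$ and $\pi_j(\Omega_j)$ by their open Schubert cells replaces $W_Z$ and $W_Y$ by dense open subsets. A Schubert cell of $X_j$ is a trivial affine space bundle over its image in $Y$. So $W_X$ and $W_Y\times\mathbb A^{N'}$ have dense open subsets that are isomorphic over $W_Y$, for some $N'$.

(2) The source and target of $\Phi$ have rational singularities, and the general fibre is rational. Kollár's theorem [Ko, Theorem 7.1] says that a surjection of smooth projective varieties has $R\Phi_*\mathcal O=\mathcal O$ when its general fibre is connected with no higher cohomology of $\mathcal O$. Applying it to resolutions, as in [BM, Theorem 3.1], gives $R\Phi_*\mathcal O=\mathcal O_Z$.

This isomorphism is canonical, hence equivariant. The equality of correlators follows from the projection formula for $\Phi$ and base change for the flat map $\prod\pi_j$. ∎

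*Proof of Theorem C.* The fibre is a Grassmannian, so $\lambda$ is minuscule. By Theorem A, conditions (1), (2) and $(*)$ are equivalent. Put
$$a=n_k-n_{k-1},\quad b=n_{k+1}-n_k,\quad u=d_k-d_{k-1}-(r-1)a,\quad v=d_{k+1}-d_k .$$

Represent coweights of the relevant factor $PGL_{a+b}$ of $H$ by integer vectors. Then $\lambda=(1^a,0^b)$. The coweight $\bar d-(r-1)\lambda$ is represented by a vector whose first $a$ entries sum to $u$ and whose last $b$ entries sum to $v$. The coweight $\mu^+$ is represented by the weakly decreasing vector of sum $u+v$ whose entries differ by at most one. So $(*)$ reads
$$u\ge\mu^+_1+\dots+\mu^+_a,\qquad\text{equivalently}\qquad v\le\mu^+_{a+1}+\dots+\mu^+_{a+b}.$$

Condition (3) says that there is an integer $c$ with $u\ge ac$ and $v\le bc$. If $(*)$ holds, take $c=\mu_a^+$. Conversely, any integer $c$ satisfies $c\ge\mu_1^+$ or $c\le\mu^+_{a+b}$, and either case gives $(*)$.

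For the last assertion, let $P\subset P'\subset Q$. The map $\Phi$ for $(P,Q)$ is the map for $(P,P')$, followed by the base change of the map for $(P',Q)$ along a flag bundle. Birational triviality is preserved by this base change and by composition. ∎

## 6. Proof of Theorem D

For (1), the coweight $\bar d-(r-1)\lambda$ is dominant. It therefore exceeds the minuscule coweight in its class by a sum of positive coroots, which is $(*)$.

For (2), let $(\ ,\ )$ be the invariant form with $(\alpha_i^\vee,\alpha_i^\vee)=2$. Then $(\beta,\beta)\ge2$ for every nonzero $\beta$ in the coroot lattice, and $(d,\alpha_i^\vee)=\langle\alpha_i,d\rangle$. Write $|\beta|$ for the sum of the coefficients of $\beta$ in the simple coroots, so that $c_1(T_X)\cdot\beta=2|\beta|$.

Suppose that $\overline M_{0,r}(X,d)$ is covered by rational curves in fibres of $\Phi$. Fix general marked points $p_j\in\mathbb P^1$. There are then a smooth variety $U$, a curve $\Delta\cong\mathbb P^1$ and a dominant rational map
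$$\gamma:U\times\Delta\dashrightarrow\mathrm{Mor}_d(\mathbb P^1,X).$$
It is nonconstant along $\Delta$, while the induced map to $Y$ and the values at the $p_j$ are constant along $\Delta$.

**Step 1: a surface.** Put $\Sigma=\mathbb P^1\times\Delta$ and $\Delta_j=\{p_j\}\times\Delta$. For general $u\in U$, resolve the induced map $\Sigma\dashrightarrow X$ by successively blowing up points of indeterminacy. We get
$$\phi:S\to\Sigma,\qquad f:S\to X,\qquad h:S\to\Delta.$$
After replacing $U$ by a variety étale over it, these surfaces form a smooth family with a morphism to $\Sigma\times X$. The strict transforms $\widetilde\Delta_j$ form smooth subfamilies.

Let $\varepsilon_1,\dots,\varepsilon_\nu$ be the total transforms of the exceptional curves, and put $\beta_l=f_*\varepsilon_l$. Each $\beta_l$ is effective and nonzero, since we blew up only points of indeterminacy. Let $\eta$ be the degree of $f$ on a general curve $\{z\}\times\Delta$. It is effective and maps to zero in $H_2(Y)$, so $\eta=\sum_{i\in I_Q}\eta_i\alpha_i^\vee$ with $\eta_i\ge0$.

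Write $\widetilde\Delta_j=\phi^*\Delta_j-\sum_{l\in A_j}\varepsilon_l$. The sets $A_j$ are disjoint; put $m=\sum_j|A_j|$. Since $f$ contracts $\widetilde\Delta_j$, we have $\eta=\sum_{l\in A_j}\beta_l$ for each $j$. Hence
$$\sum_l|\beta_l|\ge r|\eta|+\nu-m.\tag{3}$$

Weyl-invariant quadratic polynomials vanish in $H^4(G/B,\mathbb Q)$. Pulling back the one given by $(\ ,\ )$ to $S$ yields $2(d,\eta)=\sum_l(\beta_l,\beta_l)$. Hence
$$(d,\eta)\ge\nu.\tag{4}$$

For the same reason $\mathrm{ch}_2(T_X)=0$. Also $R^1h_*f^*T_X=0$, because $f^*T_X$ is globally generated and $R^1h_*\mathcal O_S=0$. Since $f_*(-K_S)=2d+2\eta-\sum\beta_l$, Riemann–Roch gives
$$\deg h_*f^*T_X=\chi(S,f^*T_X)-(\dim X+2|d|)=2|\eta|-\sum_l|\beta_l|.\tag{5}$$

**Step 2: the normal sheaf.** Put
$$N=\mathrm{coker}(T_S\to\phi^*T_\Sigma\oplus f^*T_X),\qquad\mathcal C=\phi^*T_\Sigma/T_S.$$
There is an exact sequence $0\to f^*T_X\to N\to\mathcal C\to0$.

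The sheaf $\mathcal C$ is supported on the exceptional locus, and $R^1\phi_*\mathcal C$ is a quotient of $R^1\phi_*\phi^*T_\Sigma=0$. So
$$h^0(\mathcal C)=\chi(T_\Sigma)-\chi(T_S)=2\nu.$$

The sheaf $\mathcal R_j=N_{\Delta_j/\Sigma}/N_{\widetilde\Delta_j/S}$ has length $|A_j|$, and there is a natural map $\mathcal C\to\bigoplus_j\mathcal R_j$. It is onto on global sections, because $T_\Sigma\to\bigoplus_j\phi_*\mathcal R_j$ is onto and factors through the finite length sheaf $\phi_*\mathcal C$.

Let $N'$ be the kernel of $N\to\bigoplus_j\mathcal R_j$. By (5),
$$\deg h_*N'\le2|\eta|-\sum_l|\beta_l|+2\nu-m.\tag{6}$$

**Step 3: positivity.** A vector in $T_uU$ lifts locally to the total space of the family of surfaces. Pushing these lifts forward to $\Sigma\times X$ gives a global section of $N$. The lifts can be chosen tangent to the family of each $\widetilde\Delta_j$, which maps into $\Delta_j$. So the section lies in $N'$.

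The inclusion $h^*T_\Delta\subset\phi^*T_\Sigma$ also gives a map $T_\Delta\to h_*N'$.

At a general $z\in\Delta$, the fibre of $h_*N'$ is the tangent space of $\mathrm{Mor}_d(\mathbb P^1,X)$ at $\gamma(u,z)$. Up to sign, the two constructions above give the two components of $d\gamma$. Since $\gamma$ is dominant, $h_*N'$ is generically generated by global sections. Since $\gamma$ is nonconstant along $\Delta$, the map $\mathcal O(2)=T_\Delta\to h_*N'$ is generically injective.

So $h_*N'$ modulo torsion is a sum of line bundles of nonnegative degree, one of which has degree at least $2$. Thus $\deg h_*N'\ge2$. Combining this with (6), (3) and (4),
$$2\le(2-r)|\eta|+\nu\le(2-r)|\eta|+(d,\eta)=\sum_{i\in I_Q}\eta_i\big(\langle\alpha_i,d\rangle-r+2\big)\le0 .$$
This is a contradiction. ∎

**Example: surjectivity alone is not enough in general.** Let $X=SL_3/B$, $Y=\mathrm{pt}$, $r\ge6$ and $d=(r-2,r-2)$. For a map $f$ of degree $d$, there is an exact sequence
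$$0\to\mathcal O(r-2)^2\to f^*T_X\to\mathcal O(2r-4)\to0.$$
Its two extension classes in $H^1(\mathcal O(2-r))$ are those of the two rank two subquotients of the tautological flag. They are general for general $f$, because $\mathrm{Mor}_d(\mathbb P^1,X)\to\mathrm{Bun}_B$ is smooth. In particular they are linearly independent.

By Serre duality, the connecting map $H^0(\mathcal O(r-4))\to H^1(\mathcal O(-2))^2$ is then onto, so $H^1(f^*T_X(-r))=0$. Hence $\Phi$ is surjective, with general fibre of dimension $r-5>0$. By Theorem D, its very general fibre is not uniruled.

## 7. Proof of Theorem E

Put $\Lambda=K_T(\mathrm{pt})\otimes\mathbb Q$ and $K(X)=K_T(X)\otimes\mathbb Q$. Let $\mathcal O_w$ be the classes of the $B$-stable Schubert varieties $X_w$, and let $\tau=\sum\tau_w\mathcal O_w$ with formal variables $\tau_w$.

For $r\ge3$ and $a_1,\dots,a_{r-1}\in K(X)$, define
$$\Gamma(a_1,\dots,a_{r-1})=\sum_dq^d\gamma_d,\qquad\gamma_d=\mathrm{ev}_{r*}\Big(\prod_{j<r}\mathrm{ev}_j^*a_j\Big),$$
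using $\overline M_{0,r}(X,d)$. We set $\gamma_d=0$ if $d$ is not effective. Then $\chi(\gamma_d\,c)=\langle a_1,\dots,a_{r-1},c\rangle_d$.

The pairing $\chi(ab)$ is perfect, and inserting the class $1$ does not change a correlator. So Givental's definition of $\star_\tau$ can be written
$$\Psi_\tau(a\star_\tau b)=\sum_{n\ge0}\frac1{n!}\Gamma(a,b,\tau^n),\qquad\Psi_\tau(a):=\sum_{n\ge0}\frac1{n!}\Gamma(a,1,\tau^n).\tag{7}$$
Here $\tau^n$ stands for $n$ insertions of $\tau$. The operator $\Psi_\tau$ is linear over $\Lambda[[q,\tau]]$ and is the identity modulo $(q,\tau)$.

Now let $X=G/B$. Suppose $d$ satisfies $(*)$ for a projection $\pi:G/B\to G/Q$ in the basic case. Then Corollary B and the projection formula give
$$\gamma_d(a_1,\dots,a_{r-1})=\pi^*\gamma^{G/Q}_e(\pi_*a_1,\dots,\pi_*a_{r-1}).\tag{8}$$

Put $D(w)=\{i:ws_i<w\}$, and define a free $\Lambda[q]$-module
$$\mathcal N=\bigoplus_w\Lambda[q]\cdot\frac{\mathcal O_w}{\prod_{i\in D(w)}(1-q_i)}\ \subset K(X)[[q]].$$

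**Step 1: every $\Gamma(a_1,\dots,a_{r-1})$ lies in $\mathcal N$.** Write $\gamma_d=\sum_wc_d^w\mathcal O_w$. For $I_Q=\{i\}$, condition $(*)$ reads $\langle\alpha_i,d\rangle\ge r-1$, and the image of $\pi^*$ is spanned by the $\mathcal O_w$ with $i\in D(w)$. By (8), whenever $\langle\alpha_i,d\rangle\ge r-1$,
$$c^w_{d+\alpha_i^\vee}=c_d^w\ \text{ for all } w,\qquad c_d^w=0\ \text{ if }i\notin D(w).\tag{9}$$
This also holds if $d$ is not effective. In that case $\langle\alpha_i,d\rangle>0$ forces $d_l<0$ for some $l\ne i$, and all terms vanish.

The coefficient of $q^d$ in $\prod_{i\in D(w)}(1-q_i)\cdot\sum_{d'}c_{d'}^wq^{d'}$ is
$$\sum_{A\subset D(w)}(-1)^{|A|}\,c^w_{d-\sum_{l\in A}\alpha_l^\vee}.$$
Suppose $\langle\alpha_i,d\rangle\ge r+1$ for some $i$. Then (9) applies to every degree in this sum. The terms cancel in pairs if $i\in D(w)$, and all vanish otherwise.

Only finitely many effective $d$ satisfy $\langle\alpha_i,d\rangle\le r$ for all $i$, because fundamental weights are nonnegative combinations of simple roots. This proves Step 1.

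**Step 2: $\Psi_0:K(X)[q]\to\mathcal N$ is an isomorphism.** By [BCMP1, Proposition 3.2] and Kollár's theorem, the coefficient of $q^d$ in $\Psi_0(\mathcal O_w)$ is $\mathcal O_v$. Here $X_v\supset X_w$ is the Schubert variety swept out by the stable maps of degree $d$ that meet $X_w$.

If $d$ is supported on $D(w)$, then $v=w$, because $X_w$ is a union of fibres of the projection contracting these curves. If $d_i>0$ for some $i\notin D(w)$, then $v\ge ws_i>w$. Hence
$$\Psi_0(\mathcal O_w)=\frac{\mathcal O_w}{\prod_{i\in D(w)}(1-q_i)}+(\text{terms in }\mathcal O_v\text{ with }v>w).$$
By Step 1, the matrix of $\Psi_0$ in the given bases has entries in $\Lambda[q]$. It is unitriangular, so it is invertible over $\Lambda[q]$.

**Step 3: polynomiality for $G/B$.** By Step 1, all Taylor coefficients of $\Psi_\tau$ map $K(X)[q]$ to $\mathcal N$, and all Taylor coefficients of $\sum_n\Gamma(a,b,\tau^n)/n!$ lie in $\mathcal N$. Solving (7) order by order with Step 2 gives $a\star_\tau b\in K(X)[q][[\tau]]$.

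**Step 4: pushforward to $G/P$.** Let $x=\sum x_dq^d\in\mathcal N$. Fix $e\in H_2(G/P)$ and consider degrees $d$ over $e$. The coefficient $x_d$ becomes constant when all $d_i$ with $i\in I_P$ are large. Call this value $x_e$, and put $\mathrm{Lim}(x)=\sum_ex_eq^e$.

The map $\mathrm{Lim}$ is $\Lambda[q]$-linear when $q_i$ acts as $1$ on the target for $i\in I_P$. Condition $(*)$ holds when these $d_i$ are large, so (8) gives
$$\mathrm{Lim}\,\Gamma(a_1,\dots,a_{r-1})=\pi^*\Gamma^{G/P}(\pi_*a_1,\dots,\pi_*a_{r-1}).$$

By Step 3 we can apply $\mathrm{Lim}$ to each Taylor coefficient of (7). Since $\pi^*$ is injective,
$$\Psi^{G/P}_{\pi_*\tau}\big(\pi_*(a\star_\tau b)\big)=\sum_{n\ge 0}\frac1{n!}\Gamma^{G/P}\big(\pi_*a,\pi_*b,(\pi_*\tau)^n\big).$$
This is the equation defining $\pi_*a\star_{\pi_*\tau}\pi_*b$, which proves the pushforward formula.

Every Schubert class of $G/P$ is the pushforward of a Schubert class of $G/B$. So polynomiality for $G/P$ follows from Step 3. ∎

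## References

[ACT] D. Anderson, L. Chen, H.-H. Tseng, *On the finiteness of quantum K-theory of a homogeneous space*, arXiv:1804.04579.

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[BCMP1] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, *Finiteness of cominuscule quantum K-theory*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[BCMP2] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, *Rational connectedness implies finiteness of quantum K-theory*, arXiv:1305.5722.

[BCX] A. Buch, L. Chen, W. Xu, *K-theoretic Gromov–Witten invariants of line degrees on flag varieties*, arXiv:2409.09580.

[Be] P. Belkale, *Transformation formulas in quantum cohomology*, Compos. Math. 140 (2004).

[BG] A. Braverman, D. Gaitsgory, *Geometric Eisenstein series*, Invent. Math. 150 (2002).

[BM] A. Buch, L. Mihalcea, *Quantum K-theory of Grassmannians*, Duke Math. J. 156 (2011).

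[BS] R. Beheshti, J. Starr, *Rational surfaces in index-one Fano hypersurfaces*, J. Algebraic Geom. 17 (2008).

[CP] P.-E. Chaput, N. Perrin, *Rationality of some Gromov–Witten varieties and application to quantum K-theory*, arXiv:0905.4394.

[dJHS] A. J. de Jong, X. He, J. Starr, *Families of rationally simply connected varieties over surfaces and torsors for semisimple groups*, Publ. Math. IHÉS 114 (2011).

[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62 (1997).

[Gi] A. Givental, *On the WDVV equation in quantum K-theory*, Michigan Math. J. 48 (2000).

[Ha] G. Harder, *Halbeinfache Gruppenschemata über vollständigen Kurven*, Invent. Math. 6 (1968).

[Ho] N. Hoffmann, *On moduli stacks of G-bundles over a curve*, in Affine Flag Manifolds and Principal Bundles, Birkhäuser (2010).

[Ka1] S. Kato, *Loop structure on equivariant K-theory of semi-infinite flag manifolds*, arXiv:1805.01718.

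[Ka2] S. Kato, *On quantum K-groups of partial flag manifolds*, arXiv:1906.09343.

[Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).

[Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).

[KP] B. Kim, R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, in Symplectic Geometry and Mirror Symmetry, World Scientific (2001).

[Ra] A. Ramanathan, *Deformations of principal bundles on the projective line*, Invent. Math. 71 (1983).

[Ro] S. Rosset, *Quantum K-theory for flag varieties*, thesis, arXiv:2202.00773.

[Wo] C. Woodward, *On D. Peterson's comparison formula for Gromov–Witten invariants of G/P*, Proc. Amer. Math. Soc. 133 (2005).

[Zh] Y. Zhu, *Homogeneous space fibrations over surfaces*, arXiv:1111.2963.
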